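\documentclass{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{thmA}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem*{ques}{Question}

\newcommand{\K}{\mathbb{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand\dgal[1]{\{\!\!\{ #1 \}\!\!\}}
\newcommand\sch[1]{[#1]_{\mathrm S}}

\title[$H_0$-Poisson structures on free algebras]{Double brackets and the $H_0$-Poisson structures on free algebras}
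\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
W.~Crawley-Boevey defined $H_0$-Poisson structures on an associative algebra in order to obtain Poisson brackets on its moduli spaces of representations. Unlike the double Poisson brackets of M.~Van den Bergh and their modified version due to S.~Arthamonov, these structures are not defined by data on generators. We describe all of them on finitely generated free algebras. Each one is induced by a double bracket. This finiteness property is a consequence of the Jacobi identity, and it fails without it. We deduce that each one is the Hamiltonian reduction of an essentially unique double Poisson bracket in one more, formal, variable. Finally, we identify the linear structures with unital associative algebras, and show that such a structure comes from a modified double Poisson bracket exactly when the algebra has a one-dimensional representation.
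\end{abstract}

\maketitle

\section{Introduction}

According to Kontsevich and Rosenberg \cite{KR00}, a structure on an associative algebra $A$ deserves a geometric name when it produces the structure of that name on the representation schemes $\Rep(A,N)$. For Poisson brackets, this has led to three notions. The \emph{double Poisson brackets} of Van den Bergh \cite{VdB} make each $\Rep(A,N)$ a Poisson scheme. The \emph{$H_0$-Poisson structures} of Crawley-Boevey \cite{CB11} do so for the moduli spaces $\Rep(A,N)/\!/\GL_N(\K)$. They are the Lie brackets on $H_0(A)=A/[A,A]$ whose adjoint operators come from derivations of $A$. Between the two lie the \emph{modified double Poisson brackets} of Arthamonov \cite{Art15,Art17}. Many examples of these are now known through the work of Goncharov and Gubarev \cite{GG22} and of Fairon \cite{Fai}, who together proved a conjecture of Arthamonov.

A (modified) double Poisson bracket is specified by finitely many elements of $A\otimes A$. An $H_0$-Poisson structure involves a derivation for every element of $H_0(A)$, and its definition provides no formula for them. This is why Arthamonov introduced his notion \cite[\S1]{Art17}, and Fairon names the difficulty of constructing or characterising $H_0$-Poisson structures as their major drawback \cite[\S2.1]{Fai}. For commutative algebras it is easy to find $H_0$-Poisson structures which do not come from double Poisson brackets \cite[\S1]{VdB}. For free algebras, where the examples above live, the situation is less clear.

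\begin{ques}
What are the $H_0$-Poisson structures on $A=\K\langle x_1,\ldots,x_d\rangle$? Do they all come from modified double Poisson brackets?
\end{ques}

It is customary to write such structures by means of a double bracket, or of a Hamiltonian operator in the sense of Mikhailov and Sokolov \cite{MS00}, see \cite[\S1]{ORS}. We know of no earlier proof that this is always possible. The classification results in \cite{PVdW,ORS,Fai}, and the recent description of wheeled Poisson brackets in \cite{Saf}, all start from an operation which is given on generators.

To state the answer, let $d\geq2$, let $D=A\langle\theta_1,\ldots,\theta_d\rangle$ with $\theta_i$ odd, and put $\Delta=\sum_i[x_i,\theta_i]$. Write $|{\cdot}|$ for classes modulo supercommutators. Following \cite{VdB}, we identify double brackets with the elements $P\in|D|$ that are quadratic in the $\theta_i$. Such a bracket is double Poisson when its Schouten bracket $\sch{P,P}$ vanishes.

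\begin{thmA}\label{Thm:A}
Every $H_0$-Poisson structure on $A$ is induced by a double bracket. More precisely, there is a bijection
\[
\{H_0\text{-Poisson structures on }A\}\ \longleftrightarrow\
\frac{\{\text{double brackets $P$ with }\sch{P,P}\in|\Delta D|\}}{P\sim P'\text{ if }P-P'\in|\Delta D|}\,.
\]
\end{thmA}
\begin{proof}
Combine Theorem~\ref{Thm:bdd} and Corollary~\ref{Cor:crit}.
\end{proof}

The main content of Theorem~\ref{Thm:A} is its first sentence. It does not follow from the derivation rules, since it becomes false when the Jacobi identity is dropped (Example~\ref{Ex:unb}). We first show that each homogeneous component of an $H_0$-Poisson structure comes from a double bracket. We then estimate the degrees of the minors of the Poisson tensor in dimension $N$. The Jacobi identity bounds them by $O(N^{5/2})$ along a suitable sequence of dimensions. A nonzero component of degree $n$ produces a minor of degree about $nN^2/4$, already for $N$ of the order of $n$. Hence only finitely many components are nonzero.

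Van den Bergh showed that a double Poisson algebra with a moment map $\mu$ yields an $H_0$-Poisson structure on its quotient by $\mu$. Our second result is a converse. Let $\widehat A$ be the $(\mu)$-adic completion of $A\langle\mu\rangle$. Let $G$ be the group of continuous automorphisms of $\widehat A$ that fix $\mu$ and induce the identity on $A$.

\begin{thmA}\label{Thm:B}
Hamiltonian reduction is a bijection from the $G$-orbits of double Poisson brackets on $\widehat A$ with moment map $\mu$ onto the $H_0$-Poisson structures on $A$.
\end{thmA}
\begin{proof}
See \S\ref{ss:PfB}.
\end{proof}

The second half of the question has a negative answer. Put $V=\bigoplus_i\K x_i$.

\begin{thmA}\label{Thm:C}
Linear $H_0$-Poisson structures on $A$ correspond bijectively to isomorphism classes of unital associative algebras $R$ with an identification $R/\K1=V$. The structure attached to $R$ is induced by a modified double Poisson bracket if and only if there is a unital homomorphism $R\to\K$. In particular, $\Mat_2(\K)$ defines an $H_0$-Poisson structure on $\K\langle x_1,x_2,x_3\rangle$ which no modified double Poisson bracket induces.
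\end{thmA}
\begin{proof}
These are Propositions~\ref{Pr:lin} and~\ref{Pr:obs}.
\end{proof}

\subsection*{Layout}
Definitions and basic facts on representations are in \S\ref{S:NC}. Homogeneous brackets are treated in \S\ref{S:Hom}, and the finiteness theorem is proved in \S\ref{S:Jac}. Hamiltonian reduction is the subject of \S\ref{S:Ham}. Linear structures and some open problems are in \S\ref{S:Lin}.

\subsection*{Notation}
The field $\K$ is algebraically closed of characteristic zero, and $\Mat_N=\Mat_N(\K)$. We fix $A=\K\langle x_1,\ldots,x_d\rangle$ with $d\geq2$. (For $d=1$ the only $H_0$-Poisson structure is zero.) We write $|A|$ for $H_0(A)$, and $u=u'\otimes u''$ for an element of $A\otimes A$, with summation understood.

\section{Noncommutative Poisson structures}\label{S:NC}

\subsection{The three notions}

The cyclic derivative $\partial_i:|A|\to A$ sends the class of a word to the sum of the words $vu$ over its factorisations $ux_iv$. For $f\in|A|$ and a derivation $X$ of $A$,
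\begin{equation}\label{Eq:cyc}
\sum_i[x_i,\partial_if]=0,\qquad X(f)=\sum_i|X(x_i)\,\partial_if|.
\end{equation}

\begin{defn}
An \emph{$H_0$-bracket} is a skew-symmetric bilinear map $B:|A|\times|A|\to|A|$ such that each $B(f,-)$ is induced by a derivation of $A$. It is an \emph{$H_0$-Poisson structure} \cite{CB11} if it satisfies the Jacobi identity. It is \emph{homogeneous of degree $n$} if it sends elements of degrees $a,b$ to elements of degree $a+b+n-2$, and \emph{linear} if this holds with $n=1$.
\end{defn}

Any elements $P_{ij}\in A\otimes A$ determine a bilinear map $\dgal{-,-}:A\times A\to A\otimes A$ by $\dgal{x_i,x_j}=P_{ij}$ and the Leibniz rules
\begin{align*}
\dgal{a,bc}&=(b\otimes1)\dgal{a,c}+\dgal{a,b}(1\otimes c),\\
\dgal{ab,c}&=(1\otimes a)\dgal{b,c}+\dgal{a,c}(b\otimes1).
\end{align*}
Put $\{a,b\}=\dgal{a,b}'\dgal{a,b}''$. Then $\{a,-\}$ is a derivation which depends only on $|a|$. This derivation and the \emph{induced} operation on $|A|$ are given by
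\begin{equation}\label{Eq:ind}
\{f,x_j\}=\sum_iP_{ij}'\,\partial_if\,P_{ij}'',\qquad
\{f,g\}_P=\sum_{i,j}|P_{ij}'\,\partial_if\,P_{ij}''\,\partial_jg|.
\end{equation}

\begin{defn}
The map $\dgal{-,-}$ is a \emph{double bracket} \cite{VdB} if $P_{ji}=-P_{ij}''\otimes P_{ij}'$ for all $i,j$. It is a \emph{modified double Poisson bracket} \cite{Art17} if the induced operation on $|A|$ is skew-symmetric and the identity
\begin{equation}\label{Eq:Lod}
\{a,\{b,c\}\}-\{b,\{a,c\}\}=\{\{a,b\},c\}
\end{equation}
holds in $A$.
\end{defn}

Every double bracket induces an $H_0$-bracket. A double bracket is \emph{double Poisson} if it satisfies the double Jacobi identity of \cite[\S2.3]{VdB}, which we use in the form (S1) below. In that case \eqref{Eq:Lod} holds \cite[Cor.~2.4.4]{VdB}.

\subsection{Necklaces}\label{ss:neck}

Adjoin an even letter $\mu$ to $D$, and let $C=|D\langle\mu\rangle|$. The classes of words are called necklaces. We use three gradings:
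\begin{itemize}
\item the \emph{order} is the number of letters $\mu$;
\item the \emph{weight} is the number of letters $\theta_i$ or $\mu$;
\item the \emph{degree} is the number of letters $x_i$ or $\mu$.
\end{itemize}
Let $C^m_j$ be the part of weight $m$ and order $j$. The odd derivation $\dd$ with $\dd\mu=\Delta$ and $\dd x_i=\dd\theta_i=0$ has square zero. It preserves the degree and maps $C_j^m$ to $C^m_{j-1}$. Note that $C_0=|D|$ and $\dd C_1=|\Delta D|$. The element $\Delta$ is, up to sign, the gauge element of \cite{VdB}.

The cyclic derivative $\partial_yQ$ of a necklace is computed by rotating each occurrence of the letter $y$ to the last position, with the Koszul sign, and deleting it. For $Q\in C$ of pure parity, let $H_Q$ be the derivation of the opposite parity with
\[
H_Q(x_i)=\partial_{\theta_i}Q,\qquad H_Q(\theta_i)=-\partial_{x_i}Q,\qquad H_Q(\mu)=0.
\]
The \emph{Schouten bracket} is $\sch{Q,Q'}=H_Q(Q')$. We need the following results of Van den Bergh \cite[\S\S4, 7]{VdB}. Their formulation with necklaces is in \cite{PVdW} and \cite[\S\S3--4]{Bie}.
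\begin{enumerate}[label=(S\arabic*)]
\item The formula $P=\frac12\sum_{i,j}|P_{ij}'\theta_iP_{ij}''\theta_j|$ identifies double brackets with $C^2_0$. The double Jacobi identity on generators is the equation $\sch{P,P}=0$.
\item Replace $x_i$ by a generic $N\times N$ matrix, and $\theta_i$ by the matrix with entries $(\theta_i)_{ab}=\partial/\partial(x_i)_{ba}$. Then $Q\mapsto\tr Q$ is a homomorphism of graded Lie algebras from $|D|$ to the polyvector fields on $\Rep(A,N)$.
\end{enumerate}

We also need the fundamental theorems on matrix invariants \cite{Pro,Raz}. They are statements about multilinear invariants, so they apply to odd matrices as well. Let $\mathcal C_N$ be the free supercommutative algebra on the entries of $N\times N$ matrices $x_i,\theta_i,\mu$. Let $C_+$ be the span of the nonempty necklaces, and $\Sym(C_+)$ the free supercommutative algebra on $C_+$.
\begin{enumerate}[label=(S\arabic*),start=3]
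\item The trace map $\Sym(C_+)\to\mathcal C_N^{\GL_N}$ is surjective. It is injective on the span of the products having at most $N$ letters in total.
\end{enumerate}
In particular, a nonzero element of $|A|$ has nonzero trace for all large $N$.

\subsection{Representations}

Write $\Rep_N=\Rep(A,N)=\Mat_N^d$. For $\xi\in\Rep_N$, the spaces
\[
T_\xi=\Mat_N^d/\{([c,\xi_i])_i\mid c\in\Mat_N\},\qquad
T^*_\xi=\Big\{p\in\Mat_N^d\ \Big|\ \sum_i[\xi_i,p_i]=0\Big\}
\]
are dual under the trace pairing. They do not change when $\xi$ is rescaled. By \eqref{Eq:cyc}, the differential of $\tr f$ at $\xi$ is $\partial f(\xi)=(\partial_if(\xi))_i\in T^*_\xi$.

Let $U_N$ be the set of simple representations, and $W_N\supset U_N$ the set of representations whose endomorphisms are scalar. Both are open and dense. Over $W_N$, the spaces $T_\xi$ form a vector bundle $T$ of rank
\[
\delta_N=(d-1)N^2+1.
\]
For $Q\in C_0^m$, let $\pi_Q(\xi)\in\Lambda^mT_\xi$ be the image of the value of $\tr Q$ at $\xi$.

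The following coordinates near a simple representation are standard. Fix $\xi\in U_N$, with kernel $\mm\subset A$. Choose $e_\alpha\in\Mat_N^d$ which represent a basis of $T_\xi$, and let $e^\alpha\in T_\xi^*$ be the dual basis. Let $A'$ be the free algebra on letters $y_\alpha$, $1\leq\alpha\leq\delta_N$, and let $J$ be its augmentation ideal. Define a homomorphism
\[
\phi:A\to\Mat_N(A'),\qquad\phi(x_i)=\xi_i+\sum_\alpha e_{\alpha,i}\,y_\alpha .
\]
The chain rule reads
\begin{equation}\label{Eq:chain}
\partial_{y_\alpha}|\tr\phi(f)|=\sum_i\tr\big(e_{\alpha,i}\,\phi(\partial_if)\big).
\end{equation}

\begin{lem}\label{Lem:loc}
\begin{enumerate}
\item For $k\geq1$, $\phi$ induces a surjection $\mm^k\to\Mat_N(J^k/J^{k+1})$.
\item If $\xi^1,\ldots,\xi^r$ are pairwise non-isomorphic simple representations, the map $|A|\to\prod_aT^*_{\xi^a}$, $f\mapsto(\partial f(\xi^a))_a$, is surjective.
\end{enumerate}
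\end{lem}
\begin{proof}
(1) By taking products, we reduce to $k=1$. Since $A/\mm=\Mat_N$, the image is a $\Mat_N$-bimodule, so it equals $\Mat_N\otimes Y$ for a subspace $Y\subset J/J^2$. Let $\lambda$ be a linear form on $J/J^2$ that vanishes on $Y$, and put $v=\sum\lambda(y_\alpha)e_\alpha$. The representation $\xi+\epsilon v$, where $\epsilon^2=0$, kills $\mm$. Thus $v$ is given by a derivation of $\Mat_N$, which is inner. Hence $v=0$ in $T_\xi$, and $\lambda=0$.

(2) For $r=1$, use (1) and the constant term of \eqref{Eq:chain}. Since $\partial f(\xi)$ depends only on $f$ modulo $\mm^2$, the general case follows from the Chinese remainder theorem.
\end{proof}

\begin{lem}\label{Lem:pi}
An $H_0$-bracket $B$ defines a unique regular, $\GL_N$-invariant section $\pi_B$ of $\Lambda^2T$ over $U_N$ such that
\[
\pi_B(\xi)\big(\partial f(\xi),\partial g(\xi)\big)=\tr B(f,g)(\xi).
\]
If $B=\{-,-\}_P$, then $\pi_B=\pi_P$.
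\end{lem}
\begin{proof}
This is the argument of \cite{CB11}. By \eqref{Eq:cyc}, the right-hand side depends on $g$ only through $\partial g(\xi)$. By skew-symmetry, the same holds for $f$. Lemma~\ref{Lem:loc}(2) shows that the sections $\partial f$ provide local frames of $T^*$, which gives uniqueness and regularity. The last claim follows from \eqref{Eq:ind}.
\end{proof}

\section{Homogeneous brackets}\label{S:Hom}

In this section we lift tensors from the moduli space to $\Rep_N$, and then let $N$ grow. Lifting by means of a Koszul complex and a codimension estimate is modelled on Schwarz \cite{Sch}. The passage to large $N$ is in the spirit of Ginzburg \cite{Gin}.

\subsection{The gauge complex}

The differential $\dd$ extends entrywise to $\mathcal C_N$, and $\dd\tr\mu=0$.

\begin{lem}\label{Lem:Kos}
If $N\geq m+3$, the weight $m$ part of the complex $\mathcal C_N/(\tr\mu)$ is a resolution of $H^0(U_N,\Lambda^mT)$.
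\end{lem}
\begin{proof}
For $c\in\Mat_N$, $\dd\tr(c\mu)=\sum_i\tr([c,x_i]\theta_i)$ is the vector field of conjugation by $c$. On $U_N$ we have an exact sequence of vector bundles
\[
0\to\mathfrak{pgl}_N\otimes\mathcal O\to\Mat_N^d\otimes\mathcal O\to T\to0.
\]
Its Koszul complex resolves $\Lambda^mT$ by the trivial bundles with fibres $\Sym^j(\mathfrak{pgl}_N)\otimes\Lambda^{m-j}(\Mat_N^d)$, $0\leq j\leq m$.

The representations with an invariant subspace of dimension $r$ have codimension at least $(d-1)r(N-r)$. Thus the complement of $U_N$ has codimension at least $N-1\geq m+2$. Local cohomology of a polynomial ring vanishes below the codimension of the support. Therefore $H^0(U_N,\mathcal O)=\K[\Rep_N]$ and $H^i(U_N,\mathcal O)=0$ for $1\leq i\leq m$. So the resolution remains exact on global sections, and these form the stated complex.
\end{proof}

\begin{prop}\label{Pr:gauge}
\begin{enumerate}
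\item If $Q\in|\Delta D|$, then $\pi_Q=0$. Conversely, let $Q\in C_0^m$ have degree $n$. If $\pi_Q=0$ on $U_N$ for one $N\geq m+n+3$, then $Q\in|\Delta D|$.
\item If $j\geq1$ and $m\geq2$, every $Q\in C_j^m$ with $\dd Q=0$ lies in $\dd C^m_{j+1}$.
\end{enumerate}
\end{prop}
\begin{proof}
The first claim holds because the entries of $\Delta$ are tangent to the orbits. We prove the other two together. In (2), we may assume that $Q$ has degree $n$, and we choose $N\geq m+n+3$. In both cases Lemma~\ref{Lem:Kos} gives
\[
\tr Q=\dd w+(\tr\mu)\,w'\qquad\text{in }\mathcal C_N.
\]
We may take $w,w'$ homogeneous for the three gradings, and invariant since $\GL_N$ is reductive. All terms then have at most $m+n\leq N$ letters, so the identity holds in $\Sym(C_+)$ by (S3). The differential preserves the number of factors in $\Sym(C_+)$. The terms with one factor give $Q=\dd w_1+c|\mu|$, with $w_1\in C^m_{j+1}$ and $c\in\K$. As $(m,j)\neq(1,1)$, we have $c=0$.
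\end{proof}

For $m=1$, part (1) says that a derivation of $A$ acting trivially on $|A|$ is inner. For completed free algebras this is known from \cite{AKKN18}, and the quotient of the polyvector fields by the gauge element is used in \cite{AKKN20}.

\begin{cor}\label{Cor:crit}
Two double brackets induce the same $H_0$-bracket if and only if their difference lies in $|\Delta D|$. The bracket $\{-,-\}_P$ satisfies the Jacobi identity if and only if $\sch{P,P}\in|\Delta D|$.
\end{cor}
\begin{proof}
If $\pi_Q=0$ on $U_N$, rescaling shows the same for the homogeneous components of $Q$. Thus $Q\in|\Delta D|$ if and only if $\pi_Q=0$ on every $U_N$. With Lemma~\ref{Lem:pi} this gives the first claim. By (S2), the trace of the Jacobiator of $f,g,h$ is a fixed nonzero multiple of $\pi_{\sch{P,P}}(\partial f,\partial g,\partial h)$. The second claim follows by Lemma~\ref{Lem:loc}(2).
\end{proof}

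\subsection{Existence of a double bracket}

\begin{prop}\label{Pr:hom}
An $H_0$-bracket $B$ which is homogeneous of degree $n$ is induced by a double bracket of degree $n$. In particular, $B=0$ if $n<0$.
\end{prop}
\begin{proof}
Let $N\geq5$. We have $\pi_B(t\xi)=t^n\pi_B(\xi)$. By Lemma~\ref{Lem:Kos}, $\pi_B$ lifts to a polynomial bivector field $\Pi$ on $\Rep_N$. We can take $\Pi$ invariant, with coefficients homogeneous of degree $n$. This settles the case $n<0$. For $n\geq0$, (S3) gives $\Pi=\tr P+\Pi'$, where $P\in C_0^2$ has degree $n$ and $\Pi'$ is a combination of products of at least two traces of nonempty necklaces.

Let $f,g$ be homogeneous of degrees $a,b\geq2$. Their cyclic derivatives have no constant term. So $\Pi'(\partial f,\partial g)$ is again a combination of products of at least two traces of nonempty necklaces. Comparing the terms with one trace in $\Pi(\partial f,\partial g)=\tr B(f,g)$, we get from (S3)
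\begin{equation}\label{Eq:stab}
B(f,g)=\{f,g\}_P\qquad\text{whenever }a,b\geq2\text{ and }a+b+n-2\leq N.
\end{equation}
The double brackets of degree $n$ that satisfy \eqref{Eq:stab} thus form a nonempty affine subspace of a finite-dimensional space. These subspaces decrease with $N$, so they have a common element $P$.

The $H_0$-bracket $B'=B-\{-,-\}_P$ vanishes on pairs of elements without linear term. Let $\xi\in U_N$ with $N\geq2$. Lemma~\ref{Lem:loc}(2), applied to $\xi$ and to $0\in\Rep_1$, shows that the differentials of such elements fill $T^*_\xi$. Hence $\pi_{B'}=0$ for all $N\geq2$, and $B'=0$.
\end{proof}

Now let $B$ be any $H_0$-bracket, and let $B_n$ be its component of degree $n$. A derivation of $A$ is a finite sum of homogeneous derivations. So each $B_n$ is an $H_0$-bracket, and for a given $f$ we have $B_n(f,-)=0$ for almost all $n$. By Proposition~\ref{Pr:hom},
\begin{equation}\label{Eq:dec}
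B=\sum_{n\geq0}B_n,\qquad B_n=\{-,-\}_{P_n},\qquad\deg P_n=n.
\end{equation}
This sum can be infinite.

\begin{exmp}\label{Ex:unb}
There is an $H_0$-bracket on $A$ which no double bracket induces.
\end{exmp}
\begin{proof}
The necklaces $|u\theta_iv\theta_j|$, for words $u,v\in A$ with $\deg u<\deg v$, are linearly independent. So the degree $n$ part of $C_0^2$ has dimension at least $\frac n2d^{n+2}\geq2nd^n$. Its intersection with $|\Delta D|$ is spanned by the $nd^n$ elements $|\Delta u\theta_iv|$ with $\deg u+\deg v=n-1$.

Fix $k$, and require that $\{a,x_j\}=0$ for all $j$ and all words $a$ of length at most $k$. This imposes at most $c_kd^n$ linear conditions on a double bracket of degree $n$, where $c_k$ does not depend on $n$. For $n>c_k$ there is a solution outside $|\Delta D|$. Choose such solutions in degrees $n_1<n_2<\cdots$ for $k=1,2,\ldots$. The sum of the induced brackets is a well-defined $H_0$-bracket. It has infinitely many nonzero components by Corollary~\ref{Cor:crit}.
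\end{proof}

\section{Jacobi identity and finiteness}\label{S:Jac}

\begin{thm}\label{Thm:bdd}
If $B$ is an $H_0$-Poisson structure, only finitely many $B_n$ in \eqref{Eq:dec} are nonzero. Hence $B$ is induced by a double bracket.
\end{thm}

\subsection{Preparation}

Fix a nonzero $H_0$-Poisson structure $B$, and write $\pi_n=\pi_{P_n}$. For each $N$, almost all $\pi_n$ vanish on $W_N$. Indeed, finitely many sections $\partial f_a$ span $T^*$ on a dense open set, and $B_n(f_a,-)=0$ for large $n$. For $\xi\in W_N$ we may therefore form the polynomial
\[
\pi(\xi;t)=\sum_nt^n\pi_n(\xi).
\]
We regard it as a bilinear form on $T^*_\xi$, or as a linear map $T^*_\xi\to T_\xi$. It satisfies
\begin{equation}\label{Eq:line}
\tr B(f,g)(t\xi)=\pi(\xi;t)\big(\partial f(t\xi),\partial g(t\xi)\big).
\end{equation}
Define the \emph{height} $h(\xi)$ as the largest degree in $t$ of a minor of $\pi(\xi;t)$, of any size. The inequality $h(\xi)\leq h$ says that the coefficients of $t^k$, $k>h$, vanish in all exterior powers of the map $\pi(\xi;t)$. It is thus a closed condition on $W_N$.

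\begin{prop}\label{Pr:up}
There are positive integers $N_0$ and $c$ such that $h(\xi)\leq csN^2$ for all $s\geq1$, $N=N_0s^2$ and $\xi\in W_N$.
\end{prop}

\begin{prop}\label{Pr:low}
If $B_n\neq0$ and $M\geq2n+10$ is even, then $h(\xi)\geq n(M^2-1)$ for some $\xi\in W_{2M}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Thm:bdd}]
Suppose that $B_n\neq0$. Choose an even integer $s$ with $2\sqrt{n+5}\leq s\leq2\sqrt{n+5}+2$, and put $M=N_0s^2/2$. The two propositions give $n(M^2-1)\leq4csM^2$. Hence $n\leq8cs\leq16c(\sqrt{n+5}+1)$, which bounds $n$.
\end{proof}

\subsection{Proof of Proposition~\ref{Pr:up}}

Given a finite set $\Sigma\subset|A|$, let $\g_L$ be the span of the iterated brackets $B(g_1,B(g_2,\ldots,g_l))$ with $g_i\in\Sigma$ and $1\leq l\leq L$. We first show that short brackets provide coordinates on large moduli spaces.

\begin{lem}\label{Lem:span}
There are an integer $N_0$ and a finite set $\Sigma$ with the following property. For $s\geq1$ and $N=N_0s^2$, the space $\g_{8s+2}$ contains $\delta_N$ elements whose traces are algebraically independent on $\Rep_N$.
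\end{lem}
\begin{proof}
Choose $N_0\geq3$ and $\xi\in U_{N_0}$ such that $\omega=\pi_B(\xi)$ is nonzero. We use the notation of Lemma~\ref{Lem:loc} at $\xi$, and write $\omega(y_\alpha,y_\beta)$ for $\omega(e^\alpha,e^\beta)$. On $|A'|$ consider the constant bracket
\[
\{u,v\}_\omega=\sum_{\alpha,\beta}\omega(y_\alpha,y_\beta)\,|\partial_{y_\alpha}u\;\partial_{y_\beta}v|.
\]

\emph{Step 1: symbols.} Say that $f\in|A|$ has \emph{symbol} $u$, where $u\in|A'|$ is homogeneous of degree $k$, if $f\in|\mm^k|$ and $|\tr\phi(f)|\equiv u$ modulo $|J^{k+1}|$. Every homogeneous $u$ of positive degree is a symbol, by Lemma~\ref{Lem:loc}(1).

Let $f,g$ have symbols $u,v$ of degrees $k,l\geq1$. We claim that $B(f,g)$ has symbol $\{u,v\}_\omega$. For a long enough partial sum $P=P_0+P_1+\cdots$, we have $B(f,g)=\{f,g\}_P$ and $\omega=\pi_P(\xi)$. Since $\partial_if\in\mm^{k-1}$, the matrices $\phi(\partial_if)$ have no terms of degree less than $k-1$. By \eqref{Eq:cyc}, their components of degree $k-1$ form an element of $T^*_\xi\otimes A'$. By \eqref{Eq:chain}, this element is $\sum_\alpha e^\alpha\otimes\partial_{y_\alpha}u$. The same holds for $g$, and substitution in \eqref{Eq:ind} proves the claim.

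\emph{Step 2: the set $\Sigma$.} As $\delta_{N_0}\geq10$, we can choose the basis so that the letters of $A'$ are $p,q,a_1,\ldots,a_4,z_1,z_2,\ldots$, where $\omega(p,q)=1$, all $a_i$ and $z_k$ are orthogonal to $p$ and $q$, and $\omega(a_i,a_j)=0$. For a word $w$ in the $a_i$,
\begin{gather*}
\{|pa_iq|,|qw|\}_\omega=|qwa_i|,\qquad
\{|pa_i|,|qw|\}_\omega=|a_iw|,\qquad
\{|p^2|,|qw|\}_\omega=2|pw|,\\
\{|pz_k|,|qw|\}_\omega=|z_kw|+r_{k,w},
\end{gather*}
where $r_{k,w}$ involves only $p$, $q$ and the $a_i$. Let $\Sigma$ consist of one element for each of the symbols $|q|$, $|pa_iq|$, $|pa_i|$, $|p^2|$, $|pz_k|$. By Step 1, $\g_{8s+2}$ contains elements with the symbols
\begin{equation}\label{Eq:symb}
|a_iw|,\quad|qw|,\quad|pw|,\quad|z_kw|+r_{k,w}\qquad(\deg w\leq8s).
\end{equation}

\emph{Step 3: independence.} Let $u,v$ be the $s\times s$ clock and shift matrices, so that the $u^iv^j$ with $0\leq i,j<s$ span $\Mat_s$. Take a point $\zeta\in\Rep(A',s^2)$ at which $a_1,\ldots,a_4$ equal $u\otimes1$, $v\otimes1$, $1\otimes u$, $1\otimes v$. There are words $w_1=1,w_2,\ldots,w_{s^4}$ in the $a_i$, of length at most $4s$, whose values at $\zeta$ form a basis of $\Mat_{s^2}$.

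Let $\zeta'=\zeta+\epsilon\dot\zeta$, with $\epsilon^2=0$, be a deformation that leaves the traces of \eqref{Eq:symb} unchanged. The coordinates of $a_iw_j$ in the basis $(w_k)$ are determined by the traces of $w_jw_k$ and $a_iw_jw_k$. So they are the same at $\zeta$ and at $\zeta'$. Therefore $w_j(\zeta)\mapsto w_j(\zeta')$ is an algebra homomorphism $\Mat_{s^2}\to\Mat_{s^2}[\epsilon]$ sending $a_i(\zeta)$ to $a_i(\zeta')$. Since derivations of $\Mat_{s^2}$ are inner, we may subtract from $\dot\zeta$ a vector tangent to the orbit and assume that $\dot a_i=0$. The second and third families in \eqref{Eq:symb} now give $\dot q=\dot p=0$, and then the last one gives $\dot z_k=0$.

The common kernel of the differentials of the traces of \eqref{Eq:symb} is thus the tangent space to the orbit. So these differentials have rank $\delta_{N_0}s^4-(s^4-1)=\delta_N$. Choose $f_1,\ldots,f_{\delta_N}\in\g_{8s+2}$ for which the traces of the symbols have independent differentials. The homomorphism $\phi$ defines a morphism $\Rep(A',s^2)\to\Rep_N$. The lowest homogeneous part of the pull-back of $\tr f_a$ is the trace of its symbol. So these pull-backs have a nonzero Jacobian minor of size $\delta_N$, and the $\tr f_a$ are algebraically independent.
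\end{proof}

We can now prove Proposition~\ref{Pr:up}. Each $B(g,-)$ is induced by a derivation, so it raises degrees by a bounded amount. As $\Sigma$ is finite, there is an integer $c_0$ such that the elements of $\g_L$ have degree at most $c_0L$, for every $L$. The Jacobi identity gives
\begin{equation}\label{Eq:key}
B(\g_L,\g_L)\subset\g_{2L}.
\end{equation}
This is its only use in the proof of Theorem~\ref{Thm:bdd}.

Put $L=8s+2$, and take $f_1,\ldots,f_{\delta_N}$ from Lemma~\ref{Lem:span}. For $\xi$ in a dense open subset of $W_N$, the $\partial f_a(\xi)$ form a basis of $T^*_\xi$. Let $F(t)$ be the matrix whose rows are the coordinates of the $\partial f_a(t\xi)$ in this basis. Its entries are polynomials of degree at most $c_0L$, and $F(1)$ is the identity. Let $S(t)$ be the matrix with entries $\tr B(f_a,f_b)(t\xi)$. These have degree at most $2c_0L$ by \eqref{Eq:key}. By \eqref{Eq:line},
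\[
\pi(\xi;t)=F(t)^{-1}\,S(t)\,\big(F(t)^{-1}\big)^{\mathsf T}.
\]
Define the degree of a rational function as that of its numerator minus that of its denominator. Up to sign, a minor of $F^{-1}$ is a minor of $F$ divided by the nonzero polynomial $\det F$. Its degree is therefore at most $\delta_Nc_0L$. A minor of $S$ has degree at most $2\delta_Nc_0L$. The Cauchy--Binet formula gives
\[
h(\xi)\leq4\delta_Nc_0L\leq40\,d\,c_0\,sN^2.
\]
This is a closed condition, so it holds on all of $W_N$. \qed

\subsection{Proof of Proposition~\ref{Pr:low}}

The leading coefficient of $\pi(\xi;t)$ could have small rank. We avoid this by restricting to a block on which ranks are multiples of $M^2$. For $\sigma,\tau\in\Rep_M$, let $a\otimes b\in A\otimes A^{\mathrm{op}}$ act on $\Mat_M$ by $Z\mapsto a(\sigma)Zb(\tau)$. A matrix $\mathcal M$ over $A\otimes A^{\mathrm{op}}$ then defines a linear map $\mathcal M(\sigma,\tau)$.

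\begin{lem}\label{Lem:div}
The generic rank of $\mathcal M(\sigma,\tau)$ is divisible by $M^2$.
\end{lem}
\begin{proof}
Let $\mathbb F=\K(t_1,\ldots,t_4)$, and let $\zeta$ be a primitive $M$-th root of unity. Let $E$ be the symbol algebra over $\mathbb F$ given by $u_1^M=t_1$, $u_2^M=t_2$, $u_1u_2=\zeta u_2u_1$. Define $E'$ in the same way with $u_3,u_4$ and $t_3,t_4$. The algebra $E\otimes_{\mathbb F}(E')^{\mathrm{op}}$ is a central localisation of a skew polynomial ring in $u_1,\ldots,u_4$. It is a domain of finite dimension over $\mathbb F$, hence a division algebra.

Both $E$ and $E'$ are $\mathbb F$-forms of $\Mat_M(\overline{\mathbb F})$. So $E^d\times(E')^d$ is Zariski dense in $\Rep_M(\overline{\mathbb F})^2$, and the generic rank is attained at one of its points. There, $\mathcal M$ becomes a matrix over $E\otimes_{\mathbb F}(E')^{\mathrm{op}}$. Invertible row and column operations reduce it to a diagonal matrix with entries $0$ and $1$. Each entry $1$ contributes $M^2$ to the rank.
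\end{proof}

Let $n$ and $M$ be as in Proposition~\ref{Pr:low}.

\emph{Step 1: $\pi_n$ has rank at least $4$ at some point of $U_M$.} Since $M/2\geq n+5$ and $B_n\neq0$, Proposition~\ref{Pr:gauge}(1) shows that $\pi_n$ is nonzero on a dense open subset of $U_{M/2}$. Pick non-isomorphic $\xi^1,\xi^2$ in this subset. By Lemma~\ref{Lem:loc}(2), there are $f_1,\ldots,f_4$ such that the matrix $(\tr B_n(f_a,f_b))$ is invertible at $\xi^1\oplus\xi^2$. Indeed, take $\partial f_1,\partial f_2$ to pair nontrivially at $\xi^1$ and to vanish at $\xi^2$, and conversely for $f_3,f_4$. By density, this matrix is also invertible at some point of $U_M$.

\emph{Step 2: the off-diagonal block.} For $\sigma,\tau\in\Rep_M$, define
\begin{align*}
\rho&:\Mat_M\to\Mat_M^d,&\rho(Z)_i&=\sigma_iZ-Z\tau_i,\\
\nu&:\Mat_M^d\to\Mat_M,&\nu(Z)&=\sum_i(\sigma_iZ_i-Z_i\tau_i),\\
\Theta_k&:\Mat_M^d\to\Mat_M^d,&\Theta_k(Z)_j&=\sum_i(P_k)_{ij}'(\sigma)\,Z_i\,(P_k)_{ij}''(\tau).
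\end{align*}
Let $\beta_k:\ker\nu\to\coker\rho$ be induced by $\Theta_k$. By linear algebra,
\begin{equation}\label{Eq:bord}
\rk\begin{pmatrix}\Theta_k&\rho\\ \nu&0\end{pmatrix}=\rk\rho+\rk\nu+\rk\beta_k .
\end{equation}
If $\sigma,\tau$ are simple and non-isomorphic, Schur's lemma shows that $\rho$ and the transpose of $\nu$ are injective. The right-hand side is then $2M^2+\rk\beta_k$. By Lemma~\ref{Lem:div}, the generic rank of each $\beta_k$ is divisible by $M^2$.

If $\sigma=\tau$ is the point found in Step 1, then $\beta_n=\pi_n(\sigma)$. For $k=n$, the rank \eqref{Eq:bord} is then at least $2(M^2-1)+4>2M^2$. The generic rank of the matrix is at least as large. Hence $\beta_n\neq0$ for generic $(\sigma,\tau)$.

\emph{Step 3: a non-split extension.} Choose $k_0\geq n$ such that $\pi_k=0$ on $W_{2M}$ for $k>k_0$. Fix non-isomorphic simple $\sigma,\tau$ at which the matrices \eqref{Eq:bord} with $k\leq k_0$ have their generic ranks. Let $k\leq k_0$ be the largest index with $\beta_k\neq0$. By Step 2, $k\geq n$ and $\rk\beta_k\geq M^2$.

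As $d\geq2$, there is $\gamma\in\Mat_M^d$ outside the image of $\rho$. Put
\[
\xi_i=\begin{pmatrix}\sigma_i&\gamma_i\\0&\tau_i\end{pmatrix}.
\]
Let $b=(b_{rs})$ be a block matrix such that all $[b,\xi_i]$ vanish outside the upper right block. By Schur's lemma, $b_{21}=0$ and $b_{11},b_{22}$ are scalars. The upper right block is then $(b_{11}-b_{22})\gamma-\rho(b_{12})$. This shows first that $\xi\in W_{2M}$. It also shows that the inclusion of the upper right block induces a map $\kappa:\coker\rho\to T_\xi$ whose kernel is the line spanned by $\gamma$.

The same inclusion embeds $\ker\nu$ in $T^*_\xi$. On this subspace, $\pi_j(\xi)$ equals $\kappa\beta_j$ by \eqref{Eq:ind}. Hence
\[
\pi(\xi;t)|_{\ker\nu}=\sum_{j\leq k}t^j\,\kappa\beta_j .
\]
The coefficient of $t^k$ has rank at least $M^2-1$. So $\pi(\xi;t)$ has a minor of degree $k(M^2-1)\geq n(M^2-1)$. \qed

\section{Hamiltonian reduction}\label{S:Ham}

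\subsection{The equation for a Hamiltonian extension}

Double brackets on $\widehat A$ are understood to be continuous, with values in the completed tensor square. The element $\mu$ is a \emph{moment map} if $\dgal{\mu,a}=a\otimes1-1\otimes a$ for all $a$. In that case $\{a,\mu\}=0$, so the induced bracket descends to $|A|$. If the double bracket is Poisson, the result is an $H_0$-Poisson structure on $A$, called its \emph{Hamiltonian reduction} \cite[\S2.6]{VdB}. It is constant on $G$-orbits.

We apply \S\ref{ss:neck} to the free algebra $A\langle\mu\rangle$, with an odd letter $\eta$ dual to $\mu$. Statement (S1) extends to $\widehat A$ order by order in $\mu$. The double brackets with moment map $\mu$ are the bivectors $\Gamma+Q$, where
\[
\Gamma=|\Delta\eta|+|\mu\eta^2|,\qquad Q=\sum_{j\geq0}Q_j,\quad Q_j\in C_j^{j+2}.
\]
The bracket obtained on $|A|$ is $\{-,-\}_{Q_0}$.

\begin{lem}\label{Lem:MC}
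We have $\sch{\Gamma,\Gamma}=0$, and $\sch{\Gamma,-}=\dd$ on $C$. Hence $\Gamma+Q$ is double Poisson if and only if
\begin{equation}\label{Eq:MC}
\dd Q+\tfrac12\sch{Q,Q}=0.
\end{equation}
\end{lem}
\begin{proof}
The cyclic derivatives of $\Gamma$ give
\begin{align*}
H_\Gamma(x_i)&=x_i\eta-\eta x_i,& H_\Gamma(\theta_i)&=-\theta_i\eta-\eta\theta_i,\\
H_\Gamma(\mu)&=\Delta+\mu\eta-\eta\mu,& H_\Gamma(\eta)&=-\eta^2.
\end{align*}
Thus $H_\Gamma=H'-[\eta,-]$, where $H'$ is the odd derivation that extends $\dd$ by $H'(\eta)=\eta^2$. Inner derivations act trivially on necklaces. Finally, $H'(\Delta\eta)=-\Delta\eta^2$ and $H'(\mu\eta^2)=\Delta\eta^2$.
\end{proof}

Equation \eqref{Eq:MC} has the shape of the classical dynamical Yang--Baxter equation \cite{EV}, with $\mu$ as the dynamical variable. We solve it by the usual obstruction argument.

\subsection{Proof of Theorem~\ref{Thm:B}}\label{ss:PfB}

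\emph{Surjectivity.} Let $B$ be an $H_0$-Poisson structure. By Theorem~\ref{Thm:bdd}, $B=\{-,-\}_{Q_0}$ for some $Q_0\in C_0^2$. Suppose that $Q=Q_0+\cdots+Q_j$ has been found such that $E=\dd Q+\frac12\sch{Q,Q}$ has no terms of order less than $j$. Let $E_j\in C_j^{j+3}$ be its term of order $j$.

If $j=0$, then $E_0$ is a boundary by Corollary~\ref{Cor:crit}. Let $j\geq1$. Since $E=\frac12\sch{\Gamma+Q,\Gamma+Q}$, the graded Jacobi identity gives $\dd E+\sch{Q,E}=0$. In order $j-1$ this reads $\dd E_j=0$, so $E_j$ is a boundary by Proposition~\ref{Pr:gauge}(2). In both cases $E_j=-\dd Q_{j+1}$ for some $Q_{j+1}\in C^{j+3}_{j+1}$. Adding $Q_{j+1}$ to $Q$ removes $E_j$. By induction we obtain a solution of \eqref{Eq:MC}.

\emph{Injectivity.} Let $Q,Q'$ be solutions of \eqref{Eq:MC} with the same reduction, which agree in orders less than $j$. If $j=0$, then $Q_0-Q_0'$ is a boundary by Corollary~\ref{Cor:crit}. If $j\geq1$, then \eqref{Eq:MC} in order $j-1$ gives $\dd(Q_j-Q_j')=0$, and Proposition~\ref{Pr:gauge}(2) applies. So $Q_j-Q_j'=\dd Y$, where $Y=\sum_i|u_i\theta_i|$ and the $u_i\in A\langle\mu\rangle$ have order $j+1$.

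The derivation $x_i\mapsto u_i$, $\mu\mapsto0$ raises the order, so its exponential lies in $G$. Its Lie derivative on bivectors is $\sch{Y,-}$. The exponential therefore transforms $\Gamma+Q$ into
\[
\exp\big(\sch{Y,-}\big)(\Gamma+Q)=\Gamma+Q-\dd Y+(\text{terms of order}>j),
\]
which agrees with $\Gamma+Q'$ through order $j$. The automorphism used at this step is the identity modulo $(\mu)^{j+1}$. So the successive compositions converge in $G$, and the limit transforms $\Gamma+Q$ into $\Gamma+Q'$. \qed

\section{Linear structures and modified double Poisson brackets}\label{S:Lin}

\subsection{Classification}

Let $R$ be a unital associative algebra with $R/\K1=V$. Denote its product by a dot and its unit by $\mu$, and choose a splitting $R=V\oplus\K\mu$. The tensor algebra of $R$ is then $A\langle\mu\rangle$. Consider on it the double bracket
\begin{equation}\label{Eq:lin}
\dgal{r,r'}=(r\cdot r')\otimes1-1\otimes(r'\cdot r),\qquad r,r'\in R.
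\end{equation}
Every double bracket of degree $1$ has this form for some bilinear product. By Pichereau and Van de Weyer \cite[Prop.~10]{PVdW}, it is double Poisson exactly when the product is associative. Moreover, $\mu$ is a moment map exactly when it is a unit for the product. Let $B_R$ be the Hamiltonian reduction of \eqref{Eq:lin}. It does not depend on the splitting.

\begin{prop}\label{Pr:lin}
Every linear $H_0$-Poisson structure on $A$ is of the form $B_R$. The algebra $R$ is unique up to an isomorphism that induces the identity on $V$.
\end{prop}
\begin{proof}
By Proposition~\ref{Pr:hom}, we can start the argument of \S\ref{ss:PfB} with $Q_0$ of degree $1$. The part of $C$ of degree $1$ is stable under $\dd$ and the Schouten bracket, and it has no elements of order greater than $1$. So we obtain a double Poisson bracket $\Gamma+Q_0+Q_1$ of degree $1$, that is, an algebra $R$. In the proof of injectivity, only the step $j=0$ is needed, with $Y=\sum_i\varepsilon_i|\mu\theta_i|$ and $\varepsilon_i\in\K$. The automorphism $x_i\mapsto x_i+\varepsilon_i\mu$ gives the required isomorphism.
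\end{proof}

\subsection{The obstruction}

\begin{prop}\label{Pr:obs}
The following are equivalent:
\begin{enumerate}
\item there is a unital homomorphism $R\to\K$;
\item $B_R$ is induced by a double Poisson bracket on $A$;
\item $B_R$ is induced by a modified double Poisson bracket on $A$.
\end{enumerate}
\end{prop}
\begin{proof}
If (1) holds, split $R$ by the kernel of the homomorphism. Then \eqref{Eq:lin} restricts to $A$, which gives (2). Clearly (2) implies (3).

Assume (3). An algebra of dimension at most $3$ has $\K$ as a quotient, so we may suppose that $d\geq3$. The elements $\dgal{x_i,x_j}$ have no constant term, because $B_R(|x_i|,|x_j|)$ has none. Their linear parts define an operation that still induces $B_R$. This operation satisfies \eqref{Eq:Lod}, as we see from the terms of lowest degree. So we may assume that $\dgal{-,-}$ is linear.

For $u,v\in V$, write $u\cdot v=u\circ v+\omega(u,v)\mu$ with $u\circ v\in V$. Since $B_R(|u|,|v|)=|u\circ v-v\circ u|$, there is a bilinear map $\alpha:V\times V\to V$ such that
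\[
\dgal{u,v}=\big(u\circ v+\alpha(u,v)\big)\otimes1-1\otimes\big(v\circ u+\alpha(u,v)\big).
\]
By \eqref{Eq:ind}, for $f\in|A|$,
\begin{equation}\label{Eq:Xf}
\{f,v\}=X_f(v)+\sum_i[\alpha(x_i,v),\partial_if],
\end{equation}
where $X_f$ is the derivation with $X_f(v)=\sum_i\big((x_i\circ v)\,\partial_if-\partial_if\,(v\circ x_i)\big)$.

We first remove $\alpha$ by changing the splitting. Both $\{f,-\}$ and $X_f$ induce $B_R(f,-)$, so their difference is inner by Proposition~\ref{Pr:gauge}(1). Take $f=\frac12|u^2|$. We get $[\alpha(u,v),u]=[v,q(u)]$ for a unique $q(u)\in V$, which is quadratic in $u$. Equivalently,
\[
\alpha(u,v)\wedge u=v\wedge q(u)\qquad\text{for all }u,v\in V.
\]
Hence $v\wedge q(u)\wedge u=0$ for all $v$, and $q(u)\wedge u=0$ because $d\geq3$. In coordinates $u_iq_j=u_jq_i$, so $q(u)=\varepsilon(u)u$ for a linear form $\varepsilon$. Now $(\alpha(u,v)-\varepsilon(u)v)\wedge u=0$ for all $u$. An operator for which every vector is an eigenvector is scalar, so
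\[
\alpha(u,v)=\varepsilon(u)v+\varepsilon'(v)u
\]
for a linear form $\varepsilon'$. By \eqref{Eq:cyc}, the form $\varepsilon'$ does not contribute to \eqref{Eq:Xf}. The new splitting $v\mapsto v+\varepsilon(v)\mu$ adds $\varepsilon(u)v+\varepsilon(v)u$ to $u\circ v$. With this splitting, $\{f,-\}=X_f$ for all $f$.

Next we compute the failure of \eqref{Eq:Lod}. Let $\{-,-\}_R$ be the operation on $A\langle\mu\rangle$ associated with \eqref{Eq:lin}. For $f\in|A|$, the derivation $\{f,-\}_R$ kills $\mu$ and reduces to $X_f$ modulo $(\mu)$. For $f=\frac12|u^2|$ and $g=\frac12|v^2|$, formula \eqref{Eq:ind} gives
\[
\{f,g\}_R=B_R(f,g)+|\mu F|,\qquad F=\omega(u,v)\,uv-\omega(v,u)\,vu .
\]
As $\mu$ is a moment map, $\{|\mu F|,a\}_R\equiv[a,F]$ modulo $(\mu)$. The operation $\{-,-\}_R$ satisfies \eqref{Eq:Lod}, and therefore
\[
X_fX_g(a)-X_gX_f(a)-X_{B_R(f,g)}(a)=[a,F]\qquad\text{for all }a\in A.
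\]
The left-hand side vanishes by assumption. So $F$ is central, and $F=0$. Thus $\omega(u,v)=0$ whenever $u,v$ are linearly independent, and $\omega=0$ by density. This means that $V$ is an ideal of $R$ of codimension one, which gives (1).
\end{proof}

\begin{exmp}
Let $R=\Mat_2(\K)$, and let $x_1,x_2,x_3$ be the quaternion units. Then $B_R$ is induced by the double bracket with $\dgal{x_i,x_i}=0$ and
\[
\dgal{x_i,x_{i+1}}=x_{i+2}\otimes1+1\otimes x_{i+2}\qquad(i\bmod3).
\]
It is an $H_0$-Poisson structure, but no modified double Poisson bracket, of any degree, induces it. In particular, it does not arise from the mixed double Poisson algebras of \cite{Fai}.
\end{exmp}

\subsection{Open problems}

The proof of Theorem~\ref{Thm:A} uses the grading of $A$. It does not cover free group algebras, which carry the Kontsevich system \cite{Art15}.

\begin{prob}
Does Theorem~\ref{Thm:A} hold for the group algebra of a finitely generated free group? For which other smooth algebras does it hold?
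\end{prob}

\begin{prob}
For which $H_0$-Poisson structures does \eqref{Eq:MC} have a solution that is polynomial in $\mu$?
\end{prob}

\begin{prob}
Is every $H_0$-Poisson structure on $\K\langle x_1,x_2\rangle$ induced by a modified double Poisson bracket?
\end{prob}

\end{document}
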